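\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Spm}{\mathrm{Sp}\,}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Xtri}{X_{\rm tri}^\square}
\newcommand{\Utri}{U_{\rm tri}^\square}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\Yfrak}{\mathfrak{Y}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
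\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Crystalline loci and classicality on eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite slope $p$-adic eigensystem of classical weight on a definite unitary group, with generic crystalline Galois representation at $p$. Under Taylor--Wiles hypotheses, Breuil, Hellmann and Schraen proved that all its eigenvectors are classical if its Weyl group element is a product of distinct simple reflections. We give a short proof of their theorem by counting the equations of the crystalline locus in the patched eigenvariety. The same count produces a classical eigenvector for every Weyl group element, without the local model of the trianguline variety.
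\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. The subject of this paper is the classicality theorem of Breuil, Hellmann and Schraen (\cite{BHS2}), which recognizes classical automorphic forms among $p$-adic forms of finite slope from their Galois representations. We deduce it from two elementary estimates in a complete local ring.

Let $F/F^+$ be a CM extension of a totally real field of degree $d:=[F^+:\Q]$. We write $S_p$ for the set of $p$-adic places of $F^+$ and suppose that they split in $F$. Let $G$ be a unitary group over $F^+$ which is compact at infinity and becomes $\GL_n$ over $F$. A point of the eigenvariety of $G$ of tame level $U^p$ is a pair $x=(\rho,\chi)$, where $\rho$ is an $n$-dimensional $p$-adic representation of $\mathrm{Gal}(\overline F/F)$ and $\chi$ is a character of the diagonal torus of $G(F^+\otimes_\Q\Q_p)$. It comes with a nonzero space $V_x$ of locally analytic eigenforms. An element of $V_x$ is \emph{classical} when it is locally algebraic, and $x$ is classical when $V_x$ has a nonzero classical element (see \S\ref{setting}).

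Suppose that $x$ has classical, i.e.\ dominant algebraic, weight and that $\rho$ is crystalline above $p$. Then $\chi$ orders the eigenvalues of the crystalline Frobenius at each $v\in S_p$. When they are distinct this ordering gives a flag, whose position relative to the Hodge filtrations is an element $w_x$ of $\Scal_n^d$. The point is called noncritical if $w_x=1$. We work under the hypotheses of \cite{BHS2}, in which $\rhobar$ is the semisimplified reduction of $\rho$:
\begin{enumerate}
\item[(i)] $F/F^+$ is unramified, and $G$ is quasi-split at every finite place;
\item[(ii)] $U^p$ is hyperspecial at the inert places;
\item[(iii)] the image of $\mathrm{Gal}(\overline F/F(\zeta_p))$ under $\rhobar$ is adequate (\cite{Thorne}), and $\zeta_p\notin\overline F^{\ker(\mathrm{ad}\rhobar)}$;
\item[(iv)] $x$ is very regular at each $v\in S_p$ (Definition \ref{veryreg}).
\end{enumerate}

\begin{theo}[Cor.~\ref{main}]\label{mainintro}
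Let $p>2$, let $x$ be a crystalline point of classical weight, and assume (i) to (iv).
\begin{enumerate}
\item If $w_x$ is a product of distinct simple reflections, then every element of $V_x$ is classical. In particular $x$ is classical.
\item The point $x$ is classical for any value of $w_x$.
\end{enumerate}
\end{theo}

Part (1) is the main theorem of \cite{BHS2} in its strong form (\cite[Th.1.1, Cor.3.10]{BHS2}). It was preceded by the work of Kisin on the eigencurve (\cite{Kisin}) and of Chenevier on noncritical points (\cite[Prop.4.2]{Chenevier}). Its hypothesis on $w_x$ cannot be dropped (\cite{HHS}). Part (2) was proved in \cite[Th.1.1]{BHS3} under a weaker form of (iv), which Remark \ref{generic} also covers. Thus only the proof is new.

Both existing proofs pass through a criterion (\cite[Th.3.9]{BHS2}) that compares the irreducible components of the trianguline variety with those of crystalline deformation spaces. In \cite{BHS2} the criterion is checked by proving smoothness, using accumulation of crystalline points and a long computation with extensions of $(\varphi,\Gamma)$-modules. The statement about all of $V_x$ then needs multiplicity one and temperedness. In \cite{BHS3} the criterion is checked by constructing a local model of the trianguline variety and proving that it is normal, using a Cohen--Macaulay theorem of Bezrukavnikov and Riche (\cite{BR}). The later irreducibility results of \cite{Wu} and \cite{CMQ} rest on the same normality theorem.

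We need none of these steps. Like the earlier proofs, ours starts from the patched eigenvariety of \cite{BHS1} and the results of \cite{KPX} on families of $(\varphi,\Gamma)$-modules. To these we add only standard $p$-adic Hodge theory, including Fontaine's nilpotent operator $\nu$, whose vanishing characterizes de Rham representations (\cite{Fontaine}).

Here is the argument. Let $A$ be the completed local ring of the patched eigenvariety at $x$, and write $\dim A=d_\cris+dn$. The patched forms give a faithful Cohen--Macaulay $A$-module $M$ whose fibre is dual to $V_x$. The entries of $\nu$ generate an ideal $I\subset A$, modulo which the Galois representations at $p$ are crystalline. Hence every prime $\pfrak\supseteq I$ has its own Weyl group element $w_\pfrak$. Let $\lg(w)$ be the length of $w$ and $c(w)\le dn$ its number of cycles.

\begin{theo}[Prop.~\ref{generators}, Prop.~\ref{dimension}]\label{localintro}
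For every prime $\pfrak\supseteq I$, the ideal $IA_\pfrak$ is generated by $\lg(w_\pfrak)+c(w_\pfrak)$ elements, and $\dim A/\pfrak\le d_\cris-\lg(w_\pfrak)$.
\end{theo}

If $\pfrak$ is minimal over $I$, Krull's height theorem now gives:
$$d_\cris+dn=\mathrm{ht}\,\pfrak+\dim A/\pfrak\le d_\cris+c(w_\pfrak),$$
so that $w_\pfrak=1$. In case (1) the ideal $I$ has $dn$ generators, which must form an $M$-regular sequence, and we get $w_\pfrak=1$ for every associated prime of $M/IM$. Finally, there is an explicit $\Delta\in A$, invertible wherever $w_\pfrak=1$, which sends every vector in the dual of $M/IM$ to a locally algebraic vector (Proposition \ref{criterion}). Theorem \ref{mainintro} follows by duality.

Several ingredients are borrowed. The idea of moving from $x$ to noncritical crystalline points of the same weight is that of \cite{BHS2}. The interpolation of periods in exterior powers goes back to \cite{Kisin}, \cite{BC}, \cite{Liu} and \cite{KPX}. The relations (\ref{relations}) on $\nu$ are a Pl\"ucker form of relations that hold on the local model of \cite{BHS3}, and their diagonal part reflects Bergdall's constraint on weights (\cite{Bergdall1}). At the closed point, $\lg(w)+c(w)$ is the quantity in the tangent space bounds of \cite{BHS2} and \cite{Bergdall2}. Proposition \ref{criterion} is a version with coefficients of the familiar argument that a nonclassical form has a companion, as in \cite{Kisin} and \cite{Chenevier}. The step that we have not seen elsewhere is to count generators of $I$ at all its primes and to set this count against the codimension of Schubert cells.

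We use the following notation. For a finite extension $K/\Q_p$, we write $\Gcal_K$ for its absolute Galois group, $K_0$ for its maximal unramified subfield and $q$ for the order of its residue field. The coefficient field $L$ is finite over $\Q_p$ and large enough to contain all conjugates of $K$ and to make the point under study rational. If $\mathbf k=(k_\tau)\in\Z^{\Hom(K,L)}$, then $z^{\mathbf k}$ is the character $\prod_\tau\tau^{k_\tau}$ of $K^\times$, and $\mathrm{unr}(a)$ is the unramified character with value $a$ on uniformizers. Weights are normalized by $\wt_\tau(z^{\mathbf k})=k_\tau$. Uniformizers correspond to geometric Frobenius elements, and the cyclotomic character $\varepsilon$ has weight $1$. For an affinoid $L$-algebra $B$, we write $\Rcal_B$ for the Robba ring of $K$ over $B$ and $\Rcal_B(\eta)$ for the rank one $(\varphi,\Gamma_K)$-module of a character $\eta:K^\times\to B^\times$ (\cite[Cons.6.2.4]{KPX}). The category of local Artinian $L$-algebras with residue field $L$ is $\Ccal_L$. For $w$ in the symmetric group $\Scal_n$, $\lg(w)$ counts inversions and $c(w)$ counts cycles, fixed points included. Both are extended additively to tuples.

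\section{The crystalline locus of the trianguline variety}\label{local}

This section is local. It establishes the two estimates and their consequence for Cohen--Macaulay modules (Theorem \ref{mainlocal}).

\subsection{Recollections on $p$-adic Hodge theory}\label{recall}

We list the known results that will be used.

Fix a continuous $\rbar:\Gcal_K\to\GL_n(k_L)$, where $k_L$ is the residue field of $L$, and let $\Xfrak^\square_{\rbar}$ be the rigid generic fibre of its framed deformation ring. Let $\Utri(\rbar)$ be the set of pairs $(r,\delta)$, with $r\in\Xfrak^\square_{\rbar}$ and $\delta=(\delta_1,\dots,\delta_n)$ a regular character of $(K^\times)^n$, such that $D_\rig(r)$ has a triangulation with successive quotients $\Rcal(\delta_1),\dots,\Rcal(\delta_n)$. The trianguline variety $\Xtri(\rbar)$ is its reduced Zariski closure in the space of all pairs (\cite[\S2.2]{BHS1}; the meaning of ``regular'' will not matter). We put $\eta_i:=\delta_1\cdots\delta_i$.

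For $\tau:K\hookrightarrow L$, the $\tau$-Sen polynomial of the universal representation on $\Xtri(\rbar)$ is:
\begin{equation}\label{sen}
\prod_{i=1}^n\big(Y-\wt_\tau(\delta_i)\big),
\end{equation}
because this holds at the points of $\Utri(\rbar)$ (cf.\ \cite[Prop.2.9]{BHS1}). At any point $(r,\delta)$, the module $D_\rig(r)$ has a triangulation whose parameter differs from $\delta$ by an algebraic character (\cite[Th.6.3.13]{KPX}). If $r$ is crystalline, so are the graded pieces, and therefore:
\begin{equation}\label{parameter}
\delta_i=z^{\mathbf k_i}\mathrm{unr}(\varphi_i),\qquad \mathbf k_i=(k_{\tau,i})_\tau,
\end{equation}
where $\varphi_1,\dots,\varphi_n$ are the eigenvalues of $\varphi^{[K_0:\Q_p]}$ on $D_\cris(r)$. We then call the point \emph{crystalline}.

Let $B\in\Ccal_L$ and let $D$ be a crystalline $(\varphi,\Gamma_K)$-module over $\Rcal_B$. We write $\WD(D)$ for the component of $D_\cris(D)$ at a fixed embedding $K_0\hookrightarrow L$. It is free over $B$ of the same rank as $D$, and carries the linear automorphism $\Phi:=\varphi^{[K_0:\Q_p]}$. Fixed powers of $\varphi$ identify it with each $\tau$-component of $D_{\rm dR}(D)$, so it also carries Hodge filtrations $\Fil_\tau^\bullet$. The functor $D\mapsto(\WD(D),\Phi,(\Fil^\bullet_\tau)_\tau)$ is fully faithful and commutes with base change and exterior powers (\cite{Berger1}, \cite{Berger2}). For $D=\Rcal_B(z^{\mathbf h}\mathrm{unr}(a))$ we have $\Phi=a$, and $\Fil_\tau^\bullet$ jumps at $-h_\tau$. We abbreviate $\WD(D_\rig(r))$ to $\WD(r)$.

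Now assume only that $D/\mfrak_BD$ is crystalline. Then $D$ is almost de Rham, and Fontaine's period ring $B_{\rm dR}[\log t]$ defines a module $D_{\rm pdR}(D)=\bigoplus_\tau D_\tau$ with the following properties.
\begin{enumerate}
\item[(F1)] Each $D_\tau$ is free over $B$ of the same rank as $D$. It has a decreasing filtration by direct summands, preserved by a $B$-linear nilpotent operator $\nu_\tau$. These data are functorial and commute with base change and exterior powers, on which $\nu_\tau$ acts as a derivation.
\item[(F2)] $D$ is de Rham if and only if all $\nu_\tau$ vanish, and then $D_{\rm pdR}(D)=D_{\rm dR}(D)$.
\item[(F3)] The $\tau$-Sen polynomial of $D$ is $\prod_{k\in\Z}\det(Y-k-\nu_\tau\mid\mathrm{gr}^{-k}D_\tau)$.
\end{enumerate}
This is the theory of \cite[\S3]{Fontaine}, with the sign of $\nu_\tau$ fixed by (F3). The passage to coefficients in $B$ is formal, the functor being exact. It is written out in \cite[\S\S3.1--3.3, Lem.3.7.5]{BHS3} and does not involve the local model.

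\subsection{Periods in exterior powers}\label{periods}

We extend the Pl\"ucker vectors of the Frobenius flag to a neighbourhood of a crystalline point (Proposition \ref{interpolation}).

\begin{defi}\label{veryreg}
Let $x=(r,\delta)\in\Xtri(\rbar)(L)$ be crystalline, with $\delta$ as in (\ref{parameter}). It is \emph{strictly dominant} if $k_{\tau,1}>\dots>k_{\tau,n}$ for all $\tau$. It is \emph{very regular} if:
\begin{enumerate}
\item[(a)] $\varphi_i/\varphi_j\notin\{1,q\}$ whenever $i\ne j$;
\item[(b)] for each $i$, the eigenvalue $\varphi_1\cdots\varphi_i$ of $\Phi$ on $\wedge^i\WD(r)$ has multiplicity one.
\end{enumerate}
\end{defi}

These are the conditions of \cite[Def.2.10]{BHS2}. In this subsection $x$ is very regular, but need not be strictly dominant. If $r_B$ is a crystalline deformation of $r$ to $B\in\Ccal_L$, then by (a) and Hensel's lemma $\WD(r_B)$ has a basis $f_1,\dots,f_n$ of eigenvectors whose eigenvalues $\Phi_1,\dots,\Phi_n$ lift $\varphi_1,\dots,\varphi_n$.

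\begin{lemm}\label{line}
Let $a\in B^\times$ lift $\varphi_1\cdots\varphi_i$ and let $e:\Rcal_B(z^{\mathbf h}\mathrm{unr}(a))\to\wedge^iD_\rig(r_B)$ be a morphism which is nonzero modulo $\mfrak_B$. Then the image of $\WD(e)$ is $B\,f_1\wedge\dots\wedge f_i$, and $a=\Phi_1\cdots\Phi_i$.
\end{lemm}
\begin{proof}
The image of a generator is killed by $\Phi-a$, and it is nonzero modulo $\mfrak_B$ because $\WD$ is faithful. The operator $\Phi-a$ is diagonal in the basis of wedge products of the $f_j$. By (b), its entries are units except on $f_1\wedge\dots\wedge f_i$.
\end{proof}

\begin{prop}\label{interpolation}
There is an affinoid neighbourhood $U$ of $x$ in $\Xtri(\rbar)$, with universal representation $r_U$, on which there are morphisms:
$$e_i:\Rcal_{\Ocal(U)}(\eta_i)\longrightarrow\wedge^iD_\rig(r_U),\qquad 1\le i\le n,$$
whose specializations at $x$ are nonzero.
\end{prop}
\begin{proof}
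Such morphisms form the $H^0$ of $(\wedge^iD_\rig(r_U))(\eta_i^{-1})$. By \cite[Th.4.4.3, Th.4.4.5]{KPX}, the cohomology of a $(\varphi,\Gamma_K)$-module over an affinoid is computed, compatibly with base change, by a complex of finite projective modules in degrees $0,1,2$. So on any small enough affinoid $U$ there is a matrix $\partial:\Ocal(U)^a\to\Ocal(U)^b$ whose kernel is this $H^0$, both over $U$ and after specialization to any point.

The points where the kernel is nonzero thus form a Zariski-closed subset of $\Xtri(\rbar)$. This subset contains $\Utri(\rbar)$, as one sees by taking $\wedge^i$ of the $i$-th step of a triangulation, so it is everything. Since $U$ is reduced, all $a\times a$ minors of $\partial$ vanish. At $x$ the kernel has dimension at most one, by Lemma \ref{line} with $B=L$ and the faithfulness of $\WD$. Choose $a-1$ rows of $\partial$ that are independent at $x$. The vector of their signed maximal minors is nonzero at $x$ and is killed by $\partial$.
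\end{proof}

\subsection{Equations of the crystalline locus}\label{equations}

We define the ideal $I$ and bound its number of generators at each prime (Proposition \ref{generators}).

From now on we treat all places at once. Let $(K_v,\rbar_v)_{v\in S_p}$ be a finite family as in \S\ref{recall}, put $\Sigma:=\coprod_v\Hom(K_v,L)$ and $d:=|\Sigma|$. Let $\Yfrak$ be a rigid space over $L$ and consider a closed subspace:
$$X\subseteq\Yfrak\times\prod_{v\in S_p}\Xtri(\rbar_v).$$
Fix $x\in X(L)$ whose components $x_v=(r_v,\delta_v)$ are crystalline, strictly dominant and very regular. Let $(A,\mfrak)$ be the completed local ring of $X$ at $x$. The constructions of \S\ref{recall} extend to $A$, and to the other complete local rings below, by taking limits over Artinian quotients. We drop the index $v$ when only one place is involved.

For $\tau\in\Sigma$ we obtain a free filtered $A$-module $D_\tau$ of rank $n$ with an operator $\nu_\tau$. Choose a basis $b_{\tau,1},\dots,b_{\tau,n}$ such that $\Fil^{-k_{\tau,j}}$ is spanned by $b_{\tau,j},\dots,b_{\tau,n}$. The matrix $(\nu_{\tau,jl})$ of $\nu_\tau$ is then lower triangular. Compare (F3) with (\ref{sen}). As the roots are distinct modulo $\mfrak$, we find:
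\begin{equation}\label{diagonal}
\nu_{\tau,jj}=\wt_\tau(\delta_j)-k_{\tau,j}\quad\text{in }A.
\end{equation}
Apply $D_{\rm pdR}$ to the morphism $e_i$ of Proposition \ref{interpolation}, and let $e_{\tau,i}\in\wedge^iD_\tau$ be the image of a generator. By (F3), $\nu_\tau$ acts on the source by $\wt_\tau(\eta_i)-(k_{\tau,1}+\dots+k_{\tau,i})$. Hence:
\begin{equation}\label{relations}
\nu_\tau(e_{\tau,i})=(\nu_{\tau,11}+\dots+\nu_{\tau,ii})\,e_{\tau,i},\qquad 1\le i\le n.
\end{equation}

\begin{defi}\label{defI}
Let $I\subseteq\mfrak$ be the ideal generated by the entries of all the $\nu_\tau$. Let $\Delta_{\tau,i}\in A$ be the coefficient of $b_{\tau,1}\wedge\dots\wedge b_{\tau,i}$ in $e_{\tau,i}$, and put $\Delta:=\prod_{\tau\in\Sigma}\prod_{i<n}\Delta_{\tau,i}$.
\end{defi}

\begin{lemm}\label{crystalline}
Let $B\in\Ccal_L$ be a quotient of $A/I$. Then $r_B$ is crystalline. Over $B$ we have $\delta_i=z^{\mathbf k_i}\mathrm{unr}(\Phi_i)$, and $e_{\tau,i}$ is a unit multiple of $f_1\wedge\dots\wedge f_i$.
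\end{lemm}
\begin{proof}
By (F2), $r_B$ is de Rham, hence potentially semistable (\cite{Berger1}). Its Weil--Deligne representation is a successive extension of copies of that of $r$. Inertia acts on it unipotently and through a finite group, hence trivially. No two Frobenius eigenvalues have ratio $q$, so the monodromy operator is zero. Thus $r_B$ is crystalline.

By (\ref{diagonal}) the character $\delta_iz^{-\mathbf k_i}$ is locally constant. On $\Ocal_K^\times$ it takes values in the torsion-free group $1+\mfrak_B$, so it is unramified. Lemma \ref{line} now applies to $e_1,\dots,e_n$ and gives the remaining assertions.
\end{proof}

Fix eigenbases $f_{v,1},\dots,f_{v,n}$ over $A/I$. Let $\pfrak\supseteq I$ be a prime, with residue field $k(\pfrak)$, and let $\Fcal_i\subseteq D_\tau\otimes_Ak(\pfrak)$ be the span of $f_1,\dots,f_i$. By the Bruhat decomposition, there is a unique $w_\tau\in\Scal_n$ such that, after a lower triangular change of the basis $(b_{\tau,j})_j$ over $k(\pfrak)$:
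\begin{equation}\label{position}
\Fcal_i=\langle b_{\tau,w_\tau(1)},\dots,b_{\tau,w_\tau(i)}\rangle,\qquad 1\le i\le n.
\end{equation}
We set $w_\pfrak:=(w_\tau)_{\tau\in\Sigma}$ and $w_x:=w_\mfrak$. (The element called $w_x$ in \cite[\S2.3]{BHS2} is the inverse of this one, which changes none of our statements.) By Lemma \ref{crystalline}:
\begin{equation}\label{noncritical}
w_\pfrak=1\ \Longrightarrow\ \Delta\notin\pfrak.
\end{equation}

\begin{prop}\label{generators}
For every prime $\pfrak\supseteq I$, the ideal $IA_\pfrak$ can be generated by $\lg(w_\pfrak)+c(w_\pfrak)$ elements.
\end{prop}
\begin{proof}
Read (\ref{relations}) as a homogeneous system of linear equations, with coefficients in $A$, satisfied by the generators $\nu_{\tau,jl}$ ($j\ge l$) of $I$. The dimension of $I\otimes_Ak(\pfrak)$ is at most the number of these generators minus the rank of the system over $k(\pfrak)$. By Nakayama's lemma it therefore suffices to show that, for each $\tau$, the solutions over $k(\pfrak)$ form a space of dimension $\lg(w_\tau)+c(w_\tau)$.

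Over $k(\pfrak)$ the vector $e_{\tau,i}$ spans $\wedge^i\Fcal_i$. So a solution is a lower triangular matrix $N$ which preserves each $\Fcal_i$ and acts on $\Fcal_i/\Fcal_{i-1}$ by $N_{ii}$. Lower triangular conjugation does not change the diagonal of $N$, so we may assume (\ref{position}). Write $w=w_\tau$. An off-diagonal entry $N_{w(j)w(i)}$ is then arbitrary if $j<i$ and $w(j)>w(i)$, and is zero otherwise. This gives $\lg(w)$ parameters. The diagonal is subject only to $N_{w(i)w(i)}=N_{ii}$, which leaves $c(w)$ parameters.
\end{proof}

\subsection{Proof of the main local result}\label{count}

We bound the dimension of the crystalline locus along each Schubert cell and combine the two estimates.

Put:
$$d_\cris:=\dim\Yfrak+n^2|S_p|+d\,\frac{n(n-1)}2.$$

\begin{prop}\label{dimension}
For every prime $\pfrak\supseteq I$ we have $\dim A/\pfrak\le d_\cris-\lg(w_\pfrak)$.
\end{prop}
\begin{proof}
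We let the eigenbases vary. Adjoin $n|S_p|$ variables to form $\widetilde A:=(A/I)[[s_{v,i}]]$, and put $f'_{v,i}:=(1+s_{v,i})f_{v,i}$. Written in these bases, the Hodge filtrations define a morphism from $\Spec\widetilde A$ to the product $\mathrm{Fl}$ of $d$ flag varieties of $\GL_n$. Together with the projection to $\Yfrak$, this gives a local homomorphism $\Lambda\to\widetilde A$, where $\Lambda$ is a completed local ring of $\Yfrak\times\mathrm{Fl}$. We claim that $\widetilde A$ is a quotient of a power series ring over $\Lambda$ in $(n+n^2)|S_p|$ variables.

Let $A_1$ be the quotient of $\widetilde A$ by $\mfrak_\Lambda$ and the $n|S_p|$ elements $\Phi_{v,i}-\varphi_{v,i}$. Let $\overline f_{v,i}\in\WD(r_v)$ be the reduction of $f_{v,i}$. The isomorphism:
$$\WD(r_v)\otimes_LA_1\longrightarrow\WD(r_{v,A_1}),\qquad \overline f_{v,i}\longmapsto f'_{v,i},$$
respects $\Phi$ and the filtrations. By full faithfulness it comes from a unique isomorphism $r_v\otimes_LA_1\to r_{v,A_1}$, given by a matrix $g_v\equiv1\bmod\mfrak_{A_1}$. Let $A_2$ be the quotient of $A_1$ by the $n^2|S_p|$ entries of the $g_v-1$. Over $A_2$ the point of $\Yfrak$ and the framed representations are constant, and so are the characters, by Lemma \ref{crystalline}. Hence $A\to A_2$ factors through $L$, and $f_{v,i}=\overline f_{v,i}$ over $A_2$. But $g_v=1$ also gives $f'_{v,i}=\overline f_{v,i}$, so $s_{v,i}=0$ in $A_2$. Thus $A_2=L$, which proves the claim.

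The tuples of Hodge flags for which the coordinate flag has position $w_\pfrak$ form a Schubert cell of codimension $\lg(w_\pfrak)$ in $\mathrm{Fl}$. Let $Z$ be its closure. Rescaling the $f_{v,i}$ does not change $\Fcal_\bullet$, so the generic point of the integral scheme $\Spec(A/\pfrak)[[s_{v,i}]]$ maps into this cell. The morphism from this scheme to $\mathrm{Fl}$ therefore factors through $Z$, and the claim yields:
$$\dim A/\pfrak+n|S_p|\le\dim\Yfrak+\dim Z+(n+n^2)|S_p|.$$
Since $\dim Z=d\,n(n-1)/2-\lg(w_\pfrak)$, this is the desired inequality.
\end{proof}

\begin{theo}\label{mainlocal}
Let $M$ be a faithful finite Cohen--Macaulay $A$-module of dimension $d_\cris+dn$.
\begin{enumerate}
\item If $w_x$ is a product of distinct simple reflections, then $\Delta$ acts injectively on $M/IM$.
\item For any $w_x$, the action of $\Delta$ on $M/IM$ is nonzero.
\end{enumerate}
\end{theo}
\begin{proof}
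(1) A product of simple reflections other than $(i,i+1)$ preserves $\{1,\dots,i\}$, so multiplying it by $(i,i+1)$ merges two of its cycles. By induction $\lg(w_x)+c(w_x)\le dn$, and Proposition \ref{generators} provides $dn$ generators of $I$. By Proposition \ref{dimension} we have $\dim M/IM\le d_\cris=\dim M-dn$. These generators thus form an $M$-regular sequence, $M/IM$ is Cohen--Macaulay of dimension $d_\cris$, and each of its associated primes satisfies $\dim A/\pfrak=d_\cris$ (\cite[Th.2.1.2, Th.2.1.3]{BH}). For such a prime, Proposition \ref{dimension} forces $w_\pfrak=1$, and $\Delta\notin\pfrak$ by (\ref{noncritical}).

(2) The ring $A$ is catenary, and it is equidimensional of dimension $d_\cris+dn$ because its minimal primes are associated to $M$. Let $\pfrak$ be minimal over $I$. Krull's height theorem and the two propositions give:
$$d_\cris+dn=\mathrm{ht}\,\pfrak+\dim A/\pfrak\le\big(\lg(w_\pfrak)+c(w_\pfrak)\big)+\big(d_\cris-\lg(w_\pfrak)\big).$$
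So $c(w_\pfrak)\ge dn$, that is, $w_\pfrak=1$. Then $\Delta$ is a unit in $A_\pfrak$, while $(M/IM)_\pfrak\ne0$ by Nakayama's lemma.
\end{proof}

\section{Classical points on the patched eigenvariety}\label{global}

We apply Theorem \ref{mainlocal} to the patched eigenvariety and obtain Theorem \ref{mainintro}.

\subsection{The global setting}\label{setting}

We define classicality and state the facts about patching that we use.

Keep $F/F^+$, $G$ and $U^p$ from the introduction, and assume $p>2$ and (i) to (iii). Choosing a place of $F$ above each $v\in S_p$ identifies $G_p:=G(F^+\otimes_\Q\Q_p)$ with $\prod_{v\in S_p}\GL_n(K_v)$, where $K_v:=F_v^+$, and defines restrictions $\rho_v$, $\rhobar_v$ to $\Gcal_{K_v}$. Let $B_p=T_pN_p$ be the upper triangular subgroup, $\overline B_p$ its opposite and $\delta_{B_p}$ its modulus character. Let $\widehat T_p$ be the space of characters of $T_p$ over $L$. Write $N_0\subset N_p$ for the subgroup of integral matrices and $T_p^+$ for the monoid of $t\in T_p$ with $tN_0t^{-1}\subseteq N_0$. This monoid acts on the $N_0$-invariants of a locally analytic representation $\Pi$ of $G_p$ by:
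$$t\cdot\xi:=[N_0:tN_0t^{-1}]^{-1}\sum_{u\in N_0/tN_0t^{-1}}ut\xi.$$
If $C$ is a finite dimensional locally analytic representation of $T_p$, Emerton's Jacquet module satisfies (\cite[Prop.3.2.4]{Emerton1}):
\begin{equation}\label{adjunction}
\Hom_{T_p}(C,J_{B_p}(\Pi))=\Hom_{T_p^+}(C,\Pi^{N_0}).
\end{equation}

Fix a finite set $S\supseteq S_p$ of split places such that $U^p$ is maximal at all other split places. Let $\widehat S$ be the space of continuous $L$-valued functions on $G(F^+)\backslash G(\mathbb A_{F^+}^\infty)/U^p$. Let $\widehat S^{\rm an}[\rho]$ be the space of its locally analytic vectors on which the Hecke operators at the split places outside $S$ act by the eigenvalues attached to $\rho$. The pair $x=(\rho,\chi)$ lies on the eigenvariety exactly when the following space is nonzero:
$$V_x:=\Hom_{T_p}\big(\chi,J_{B_p}(\widehat S^{\rm an}[\rho])\big)=\big\{\xi\in\widehat S^{\rm an}[\rho]^{N_0}:\ t\cdot\xi=\chi(t)\xi\text{ for }t\in T_p^+\big\}.$$
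To any character $\chi$ of $T_p$ we attach $\delta=(\delta_v)_v$ by the usual shift:
\begin{equation}\label{shift}
\chi=\delta_{B_p}\cdot(\delta_{v,1},\delta_{v,2}\varepsilon,\dots,\delta_{v,n}\varepsilon^{n-1})_{v\in S_p}.
\end{equation}
For $x$ on the eigenvariety, $(\rho_v,\delta_v)$ lies in $\Xtri(\rhobar_v)$ (\cite[Th.4.2]{BHS1}). We call $x$ crystalline, strictly dominant or very regular if all these points are. A crystalline $x$ has weight $\lambda$ with $\lambda_{\tau,i}=k_{\tau,i}+i-1$. So it is strictly dominant exactly when $\lambda$ is dominant, i.e.\ when it has classical weight. In that case $L(\lambda)$ denotes the irreducible algebraic representation of highest weight $\lambda$.

\begin{defi}\label{classical}
An element of $V_x$ is \emph{classical} if it is locally algebraic for $G_p$. The point $x$ is \emph{classical} if $V_x$ has a nonzero classical element.
\end{defi}

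This agrees with \cite[Def.3.2]{BHS2}. Indeed, the locally $L(\lambda)$-algebraic vectors of $\widehat S^{\rm an}[\rho]$ form a representation $L(\lambda)\otimes\pi$, where the smooth representation $\pi$ is the $\rho$-eigenspace in the classical automorphic forms of weight $\lambda$ (\cite[Prop.3.2.4]{Emerton2}). By \cite[Prop.4.3.6]{Emerton1} and the second adjunction for smooth representations, the classical part of $V_x$ is $\Hom_{G_p}\big((\mathrm{Ind}_{\overline B_p}^{G_p}\chi\lambda^{-1}\delta_{B_p}^{-1})^{\rm sm},\pi\big)$.

Until further notice we assume that $U^p$ is \emph{small}, meaning that one of its components is torsion-free. The patching construction of \cite{CEGGPS}, in the form of \cite[\S3.2]{BHS1}, provides:
\begin{itemize}
\item an integer $g$ and a complete local ring $R_\infty$ with generic fibre $\Xfrak_\infty=\Yfrak\times\prod_{v\in S_p}(\Xfrak^\square_{\rhobar_v})^{\rm red}$, where $\dim\Yfrak=g+n^2|S\setminus S_p|$;
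\item a locally analytic representation $\Pi$ of $G_p$ with a commuting action of $R_\infty$ (there denoted $\Pi_\infty^{R_\infty-{\rm an}}$);
\item a coherent sheaf $\Mcal_\infty$ on $\Xfrak_\infty\times\widehat T_p$ whose global sections are the continuous dual of $J_{B_p}(\Pi)$.
\end{itemize}
The patched eigenvariety $X_p(\rhobar)$ is the schematic support of $\Mcal_\infty$. We use three properties.
\begin{enumerate}
\item[(P1)] For $(\rho,\chi)$ on the eigenvariety there is $y\in\Xfrak_\infty$, with components $\rho_v$ at $v\in S_p$, such that $\Pi[\mfrak_y]=\widehat S^{\rm an}[\rho]$ (\cite[\S3.2]{BHS1}).
\item[(P2)] The space $X_p(\rhobar)$ is reduced, and (\ref{shift}) identifies it with a closed subspace of $\Yfrak\times\prod_{v\in S_p}\Xtri(\rhobar_v)$ (\cite[Cor.3.20, Th.3.21]{BHS1}).
\item[(P3)] It is covered by open affinoids $U$, each finite over a smooth affinoid $\mathcal W$ of pure dimension $g+n^2|S|+d\,n(n+1)/2$, such that $\Mcal_\infty(U)$ is projective over $\Ocal(\mathcal W)$ (\cite[Prop.3.11]{BHS1} and its proof).
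\end{enumerate}

The algebra $H:=R_\infty[1/p][T_p^+]$ acts on $\Pi^{N_0}$. Let $Z=\Spm B$ be a closed subspace of $\Xfrak_\infty\times\widehat T_p$ with $B\in\Ccal_L$. Then $H$ surjects onto $B$, because $T_p^+$ generates $T_p$. Write $\Pi^{N_0}[Z]$ for the subspace killed by the kernel. The definition of $\Mcal_\infty$ and (\ref{adjunction}) give isomorphisms of $B$-modules:
\begin{equation}\label{duality}
\Hom_L(\Mcal_\infty|_Z,L)=\Hom_{R_\infty[T_p]}(B,J_{B_p}(\Pi))=\Pi^{N_0}[Z].
\end{equation}

\subsection{A classicality criterion}

We show that multiplication by $\Delta$ produces locally algebraic vectors (Proposition \ref{criterion}).

Let $x=(\rho,\chi)$ be crystalline, strictly dominant and very regular. By (P1) we may regard it as the point $(y,\chi)$ of $X:=X_p(\rhobar)$. By (P2) we are in the situation of \S\ref{equations}, and we take $A$, $\mfrak$, $I$ and $\Delta$ from there. Let $M$ be the completed stalk of $\Mcal_\infty$ at $x$, and put:
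$$E:=\bigcup_{j\ge1}\Pi^{N_0}\big[\Spm A/(I+\mfrak^j)\big].$$
By (\ref{duality}), $E$ is the Matlis dual of $M/IM$. By (P1), $E[\mfrak]=V_x$.

\begin{prop}\label{criterion}
Every vector of $\Delta E$ is locally algebraic.
\end{prop}
\begin{proof}
Let $\mathfrak g=\prod_{\tau\in\Sigma}\mathfrak{gl}_n$, $\mathfrak t$ and $\mathfrak n$ be the Lie algebras of $G_p$, $T_p$ and $N_p$, tensored with $L$. Let $\mathfrak J\subset U(\mathfrak g)$ be the left ideal generated by $\mathfrak n$ and the $h-\lambda(h)$ for $h\in\mathfrak t$. By Lemma \ref{crystalline} the maximal compact subgroup of $T_p$ acts on $E$ through $\lambda$, so $\mathfrak J$ kills $E$.

A simple root has the form $\alpha(t)=\tau(t_i/t_{i+1})$. Let $X_{-\alpha}\in\mathfrak g$ be a root vector for $-\alpha$ and put:
$$m:=\lambda_{\tau,i}-\lambda_{\tau,i+1}+1\ge1,\qquad\theta_\alpha:=X_{-\alpha}^m.$$
Then $\mathfrak n\theta_\alpha\subseteq\mathfrak J$, and $L(\lambda)=U(\mathfrak g)/(\mathfrak J+\sum_\alpha U(\mathfrak g)\theta_\alpha)$ (\cite[Prop.1.4, Th.2.6]{Humphreys}). A locally analytic vector which generates $L(\lambda)$ under $\mathfrak g$ is locally algebraic. It is therefore enough to prove that $\theta_\alpha(\Delta_{\tau,i}\xi)=0$ for all $\xi\in E$ and all $\alpha$.

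The vectors killed by $\mathfrak J$ form a $B_p$-stable subspace of $\Pi$. Exponentiating the adjoint action of $\mathfrak n$ gives $\mathrm{Ad}(u)\theta_\alpha\equiv\theta_\alpha\bmod\mathfrak J$ for $u\in N_p$. So on this subspace $ut\,\theta_\alpha=\alpha(t)^{-m}\theta_\alpha\,ut$ for $u\in N_p$ and $t\in T_p$. It follows that $\theta_\alpha$ defines an $R_\infty$-linear map $E\to\Pi^{N_0}$ with:
\begin{equation}\label{twist}
t\cdot\theta_\alpha\xi=\alpha(t)^{-m}\theta_\alpha(t\cdot\xi),\qquad t\in T_p^+.
\end{equation}

Fix $\xi\in E$ with $\theta_\alpha\xi\ne0$; otherwise (\ref{twist}) shows that $\theta_\alpha$ kills $A\xi=H\xi$. By (\ref{twist}), the $a\in A$ with $\theta_\alpha(a\xi)=0$ form an ideal. The corresponding quotient $B\in\Ccal_L$ is a quotient of $A/I$, and we must show that $\Delta_{\tau,i}=0$ in $B$. Let $(y_B,\chi_B)$ be the tautological $B$-point of $X$, and let $Z\cong\Spm B$ be the closed subspace of $\Xfrak_\infty\times\widehat T_p$ given by $(y_B,\chi_B\alpha^{-m})$. By (\ref{twist}) again, $\theta_\alpha\xi$ generates a free $B$-submodule of rank one of $\Pi^{N_0}[Z]$. Hence $\Mcal_\infty|_Z$ is a faithful $B$-module by (\ref{duality}), and $Z$ is contained in the schematic support $X$.

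At the place of $\tau$, the closed point of $Z$ maps by (P2) to a crystalline point of the trianguline variety with the same $\varphi_1,\dots,\varphi_n$ as $x$. That point is very regular, so Proposition \ref{interpolation} applies to it. Pulling back to $Z$, we get a morphism:
$$\Rcal_B(\eta_i\tau^{-m})\longrightarrow\wedge^iD_\rig(r_B)$$
which is nonzero modulo $\mfrak_B$. Put $\kappa:=k_{\tau,1}+\dots+k_{\tau,i}$. By Lemmas \ref{line} and \ref{crystalline}, the image of the induced map on $\WD$ is spanned by $e_{\tau,i}$. The filtration $\Fil^\bullet_\tau$ of the source jumps at $m-\kappa$, so over $B$ we have $e_{\tau,i}\in\Fil_\tau^{1-\kappa}$. This step of the filtration is spanned by the wedge products of the $b_{\tau,j}$ other than $b_{\tau,1}\wedge\dots\wedge b_{\tau,i}$. Therefore $\Delta_{\tau,i}=0$ in $B$.
\end{proof}

\subsection{Proof of the classicality theorem}

We conclude by duality, and then explain how to weaken (iv). The level is no longer assumed to be small.

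\begin{coro}\label{main}
Assume $p>2$ and (i) to (iii). Let $x$ be a crystalline, strictly dominant, very regular point of the eigenvariety.
\begin{enumerate}
\item If $w_x$ is a product of distinct simple reflections, then every element of $V_x$ is classical.
\item For any $w_x$, the point $x$ is classical.
\end{enumerate}
\end{coro}
\begin{proof}
Suppose first that $U^p$ is small. The $A$-module $M$ is faithful by the definition of $X_p(\rhobar)$. By (P3), $A$ is finite and $M$ is free over a regular local ring of dimension:
$$g+n^2|S|+d\,\frac{n(n+1)}2=d_\cris+dn.$$
So $M$ is Cohen--Macaulay of this dimension, and Theorem \ref{mainlocal} applies.

In case (1), $\Delta$ is injective on $M/IM$, hence surjective on $E$. Thus $V_x\subseteq E=\Delta E$, and Proposition \ref{criterion} gives the result. In case (2), $\Delta$ is nonzero on $M/IM$, so $\Delta E\ne0$. Every element of $\Delta E$ is killed by a power of $\mfrak$, so this module contains a nonzero element of $E[\mfrak]=V_x$. That element is classical by Proposition \ref{criterion}.

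For general $U^p$, shrink the level at one split place $v_1\notin S$ until it is small, and add $v_1$ to $S$. This can only enlarge $V_x$, so (1) follows. For (2) we obtain an automorphic representation $\pi$ of the smaller level which contributes to $V_x$. Its Galois representation $\rho$ is irreducible and unramified above $v_1$. By base change and local-global compatibility (\cite[Cor.5.3]{Labesse}, \cite[Th.1.1]{Caraiani}), $\pi_{v_1}$ is unramified, so $\pi$ already contributes in level $U^p$.
\end{proof}

\begin{rema}\label{generic}
Corollary \ref{main} remains true without condition (b) of Definition \ref{veryreg}. That condition was used only through Lemma \ref{line}, and it can be replaced by a Pl\"ucker relation. For $i\ge2$ and a finite projective module $V$, let $P:\wedge^{i-1}V\otimes\wedge^iV\to\wedge^{i-2}V\otimes\wedge^{i+1}V$ be the natural map:
$$(v_1\wedge\dots\wedge v_{i-1})\otimes e\longmapsto\sum_j(-1)^j(v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_{i-1})\otimes(v_j\wedge e).$$
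The solutions $e$ of $P((f_1\wedge\dots\wedge f_{i-1})\otimes e)=0$ are spanned by the $f_1\wedge\dots\wedge f_{i-1}\wedge f_j$ with $j\ge i$. By (a), these have residually distinct eigenvalues. So Lemma \ref{line} holds for a morphism $e$ with $P(e_{i-1}\otimes e)=0$ as soon as it holds for $e_{i-1}$. For $i=1$ it needs only (a).

It remains to construct the $e_i$ of Proposition \ref{interpolation} successively, subject to $P(e_{i-1}\otimes e_i)=0$. The map $P(e_{i-1}\otimes\cdot)$ is a morphism of suitably twisted $(\varphi,\Gamma_K)$-modules. Its mapping fibre on cohomology complexes is perfect in degrees $\ge0$ and commutes with base change. So the solutions are again the kernel of a matrix $\partial$, and this kernel has dimension at most one at $x$. Suppose inductively that, at each point of $U\cap\Utri(\rbar)$, the morphism $e_{i-1}$ is a nonzero multiple of the one given by a triangulation of parameter $\delta$. The next step of that triangulation is then a nonzero solution. These points are Zariski-dense in $U$, since $\Utri(\rbar)$ is Zariski-open and dense (\cite[Th.2.6]{BHS1}), so the same minors produce $e_i$. After shrinking $U$, it spans the kernel at every point, and the induction continues.
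\end{rema}

\end{document}
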